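\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\title{Small sums of roots of unity:\\exceptional sets from periodicity%
\footnote{AI disclosure: this note was written by a large language model.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cheng recently proved that a symmetric five-term sum of roots of unity has only polylogarithmically many quasipolynomially small conjugates. We give a short, self-contained proof, which also improves both exponents. We show that
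$|1+2\cos(2\pi x)+2\cos(2\pi y)|<\exp(-C(\log(2N))^{3})$
has $O((\log(2N))^{2})$ solutions in $(N^{-1}\Z/\Z)^2$; the earlier exponents were $13$ and $11$. The tools are the pigeonhole principle, Lagrange interpolation, and the maximum principle. A period of the curve takes the place of all multiplicity and zero-counting estimates.
\end{abstract}

\section{Introduction}
How many conjugates of a short sum of roots of unity can be very close to zero? We study this question for
\[
 \alpha=1+\zeta_N^a+\zeta_N^{-a}+\zeta_N^b+\zeta_N^{-b},
 \qquad \zeta_N=\exp(2\pi i/N),\quad N\ge3.
\]
It is a counting version of Myerson's problem \cite{Myerson} on the least nonzero modulus of a sum of roots of unity.

Taking norms gives little. Suppose that $\alpha\ne0$ and that $m$ of the $\varphi(N)/2$ embeddings of $\Q(\zeta_N)^+$ send $\alpha$ into $(-\delta,\delta)$, where $0<\delta<1$. Then $\delta^m5^{\varphi(N)/2}\ge1$, so
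\[
 m\le\frac{\varphi(N)\log5}{2\log(1/\delta)}.
\]
When $\log(1/\delta)$ is a power of $\log N$, this saves only a power of $\log N$ over the trivial bound. Cheng \cite{Cheng} showed that, for a suitable such $\delta$ and $\gcd(a,b,N)=1$, the number $m$ is itself bounded by a power of $\log N$.

\subsection{Motivation from identity testing}
The interest of this range, as explained in \cite{Cheng}, comes from numerical zero tests such as that of Chen--Kao \cite{ChenKao}, which evaluate an algebraic number at a randomly chosen conjugate. If at most $m$ conjugates are smaller than $\delta$, the random choice can be replaced by any $m+1$ fixed ones. The exponents of $\log N$ in $m$ and in $\log(1/\delta)$ then measure the number of evaluations and their precision.

\subsection{Previous work and the counting problem}
Lower bounds for individual sums are due to Konyagin--Lev \cite{KL}, at the exponential scale, and to Habegger \cite{Hab}, at the polynomial scale for most prime orders. Barber \cite{Barber} and Kalogirou \cite{Kalogirou} construct small sums.

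Counting small conjugates of $\alpha$ leads to counting rational points near a transcendental curve. For points lying exactly on curves of this kind, Binyamini--Novikov \cite{BN} give a polylogarithmic bound. For points within $N^{-\lambda(\varepsilon)}$ of the curve, Habegger \cite[Corollary~3]{Hab} gives $O_\varepsilon(N^\varepsilon)$.

The closest earlier work is \cite[Section~2]{Cheng}, which contains the only previous proof we know of the polylogarithmic bound for nearby points. There, Bombieri--Pila determinants \cite{BP} place the points on algebraic curves of degree $O(\log N)$. Most of the effort goes into showing that such a curve cannot follow the transcendental one too closely. That step uses Gabrielov's multiplicity estimate \cite{Gabrielov}, an arithmetic bound for jet determinants, three-circle propagation, harmonic measure on slit discs, and Jensen's formula. Binyamini--Salant \cite{BS} obtain sharp estimates of a similar nature by elimination theory, for vector fields satisfying a global D-property. Our proof needs no estimate of this type.

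\subsection{The main result and the idea of the proof}

\begin{maintheorem}\label{thm:A}
There exist absolute constants $A,C>0$ such that, whenever $N\ge3$ and $a,b$ are integers with $\gcd(a,b,N)=1$, the sum
$\alpha=1+\zeta_N^a+\zeta_N^{-a}+\zeta_N^b+\zeta_N^{-b}$ satisfies
\[
 \#\left\{\sigma:\Q(\zeta_N)^+\hookrightarrow\R\ :\
 |\sigma(\alpha)|<\exp\{-C(\log(2N))^{3}\}\right\}
 \le A(\log(2N))^{2}.
\]
\end{maintheorem}

The main theorem of \cite{Cheng} is this statement for $\alpha\ne0$, with $13$ in place of $3$ and $11$ in place of $2$. It follows from Theorem~\ref{thm:A} because $\log(2N)>1$.

In the coordinates $u=x+y$, $v=x-y$, the curve becomes, up to symmetry, the graph of a single holomorphic function of period $2$. Suppose that many grid points $(u_j,v_j)$ lie very near this graph, and choose an integer polynomial $P$ of small degree and height vanishing at them. Having many zeros, $P$ is very small along the graph, and hence at the points $(u_j+2,v_j)$. Its values there are rational with controlled denominator, so they are zero. Repeating the step gives zeros at $(u_j+4,v_j)$, $(u_j+6,v_j)$, and so on. Soon $P$ must vanish on every line $v=v_j$, and there are too many of these lines.

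The pattern of an auxiliary polynomial, a Schwarz lemma, and extrapolation by integrality is classical: it is Schneider's method \cite{Schneider}, in which Ramachandra \cite{Ramachandra} also made use of periods. Surroca \cite{Surroca} applied transcendence methods to the graph of an arbitrary transcendental analytic function, and bounded the number of rational points of height at most $H$ on a compact piece by $O((\log H)^2)$ for infinitely many $H$. Habegger \cite{Hab}, following Wilkie, uses a Thue--Siegel lemma for nearby points. The translation $(u,v)\mapsto(u+2,v)$ is one of the two monodromy translations by which \cite[Lemma~2.2]{Cheng} shows that the curve is transcendental. What we add is the observation that one can extrapolate along this translation, one period at a time, and so obtain the count directly for every $N$.

The whole proof is in Section~\ref{sec:proof}. Section~\ref{sec:limits} comments on its scope.

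\section{An elementary exceptional-set bound}\label{sec:proof}
Write
\begin{equation}\label{eq:f}
 f(x,y)=1+2\cos(2\pi x)+2\cos(2\pi y)
       =1+4\cos(\pi(x+y))\cos(\pi(x-y)),
\end{equation}
and call the elements of $(N^{-1}\Z/\Z)^2$ \emph{grid points}.

\begin{theorem}[Grid form of Theorem~\ref{thm:A}]\label{thm:grid}
For suitable absolute constants $A,C>0$ and all $N\ge2$, at most $A(\log(2N))^2$ grid points satisfy
\[
 |f(x,y)|<\exp\{-C(\log(2N))^3\}.
\]
\end{theorem}

This also contains the grid estimate \cite[Theorem~2.1]{Cheng}. We first pass to a graph, then prove the versions of the lemmas of Schwarz and Siegel that we need, and finally extrapolate.

\subsection{Reduction to one periodic graph}
Put
\[
 \Omega=\{z\in\C:\tfrac35<|z-1|<\tfrac75\},\qquad
 I=[0,\tfrac38],\qquad J=I\cup(I+2)\subset\Omega,
\]
and, with the principal branch of $\arccos$, let
\[
 g(z)=\frac1\pi\arccos\frac1{4\cos\pi z}.
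\]
This function has period $2$ and is holomorphic wherever $\cos\pi z\notin[-\frac14,\frac14]$. The excluded points are all real. A real point of $\overline\Omega$ is within $\frac25$ of $0$ or $2$, so it has $\cos\pi z\ge\cos\frac{2\pi}5>\frac14$. Thus $g$ is holomorphic near $\overline\Omega$, and bounded on $\Omega$. The annulus serves only to join $I$ to $I+2$ while avoiding the excluded points.

\begin{lemma}\label{lem:graph}
Let $N\ge2$ and $0<\delta\le1/(2N^2)$, and put
\[
 T=\{(u,v)\in N^{-1}\Z^2:\ 0\le u\le v\le\tfrac12,\ \
       |4\cos\pi u\cos\pi v-1|<\delta\}.
\]
\begin{enumerate}
\item At most $16|T|$ grid points satisfy $|f|<\delta$.
\item Every $(u,v)\in T$ has $u\in I$ and $|v-g(u)|<\sqrt\delta$.
\item Distinct points of $T$ differ in both coordinates.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a grid point $(x,y)$ with $|f(x,y)|<\delta$, let $u\le v$ be the distances from $x+y$ and $x-y$ to $\Z$, in increasing order. By \eqref{eq:f} we have $4\cos\pi u\cos\pi v=|f(x,y)-1|$, so $(u,v)\in T$. The pair $(u,v)$ leaves at most eight choices for $(x+y,x-y)$ modulo $1$, and each of these leaves at most two for $(x,y)$. This proves (1).

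Let $(u,v)\in T$. Then $4\cos\pi u\cos\pi v>\frac78$, so $4\cos\pi u$ and $4\cos\pi v$ both exceed $\frac12$. Also $4\cos^2\pi u>\frac78>2-\sqrt2=4\cos^2\frac{3\pi}8$. Hence $u\in I$, and $g(u)\in[0,\frac12]$. For $s,t\in[0,\frac12]$ we have
\begin{equation}\label{eq:cos}
 |\cos\pi s-\cos\pi t|
 =2\sin\frac{\pi(s+t)}2\,\sin\frac{\pi|s-t|}2\ge2(s-t)^2.
\end{equation}
Dividing the inequality that defines $T$ by $4\cos\pi u$ gives $|\cos\pi v-\cos\pi g(u)|<2\delta$, and (2) follows from \eqref{eq:cos}.

Finally, if two points of $T$ agree in one coordinate, their other coordinates $s,t$ satisfy $|\cos\pi s-\cos\pi t|<4\delta\le2/N^2$. By \eqref{eq:cos}, $|s-t|<1/N$, so $s=t$.
\end{proof}

\subsection{A Schwarz lemma and an auxiliary polynomial}

\begin{lemma}[Schwarz]\label{lem:schwarz}
There is an absolute constant $\theta\in(0,1)$ such that every bounded holomorphic function $F$ on $\Omega$ vanishing at $m$ distinct points of $J$ satisfies
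\[
 \max_J|F|\le\theta^m\sup_\Omega|F|.
\]
\end{lemma}
\begin{proof}
Map the unit disc conformally onto the strip $\log\frac35<\operatorname{Re}t<\log\frac75$, by an affine function of $\log\frac{1+w}{1-w}$, and compose with $t\mapsto1+e^t$. This gives a holomorphic map $\psi$ of the disc onto $\Omega$. The open sets $\psi(\{|w|<r\})$ increase to $\Omega$ as $r\uparrow1$, so we may fix $r<1$ for which this set contains the compact set $J$.

Choose preimages $w_1,\ldots,w_m$ of the given zeros with $|w_j|<r$, and put
\[
 B(w)=\prod_{j=1}^m\frac{w-w_j}{1-\overline{w_j}\,w}.
\]
The quotient $(F\circ\psi)/B$ is holomorphic in the disc, and $|B(w)|\to1$ as $|w|\to1$. By the maximum principle, $|F\circ\psi|\le|B|\sup_\Omega|F|$. For $|w|\le r$, each factor of $B$ has modulus at most $\theta=2r/(1+r^2)<1$.
\end{proof}

\begin{lemma}[Siegel]\label{lem:siegel}
Let $N\ge3$ and $d\ge1$. Any $d^2$ points of $N^{-1}\Z^2\cap[0,\frac12]^2$ are zeros of some nonzero $P\in\Z[X,Y]$ with $\deg_XP<2d$, $\deg_YP<d$, and coefficients of absolute value less than $N^{3d}$.
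\end{lemma}
\begin{proof}
Put $H=N^{3d}$. There are $H^{2d^2}$ polynomials with these degree bounds and with coefficients in $\{0,\ldots,H-1\}$. Their total degree is at most $3d-2$, so their values at a given point lie in $[0,4H)\cap N^{-(3d-2)}\Z$. This set has $4H^2/N^2<H^2$ elements. Hence two of the polynomials agree at all $d^2$ points, and we take their difference.
\end{proof}

\subsection{Extrapolation along the period}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $d$ be the least positive integer with $\theta^d<N^{-9}$, and put
\[
 m=d^2,\qquad \delta=N^{-8m}.
\]
Then $d=O(\log N)$ and $\log(1/\delta)=O((\log N)^3)$. Bounded values of $N$ can be absorbed into $A$, so we assume that $N\ge4d$ and $N\ge1+\sup_\Omega|g|$. In particular $2m\le N^2$ and $3N\le N^2$. By Lemma~\ref{lem:graph}(1), it is enough to prove that $|T|<m$. Suppose instead that $T$ contains $m$ distinct points $(u_j,v_j)$, $1\le j\le m$.

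We first bend the graph so that it passes through these points and their translates. By Lemma~\ref{lem:graph}, the $2m$ numbers $u_j$, $u_j+2$ are distinct elements of $J\cap N^{-1}\Z$. Let $R$ be the polynomial of degree less than $2m$ taking the value $v_j-g(u_j)$ at both $u_j$ and $u_j+2$, for every $j$. The nodes are at least $1/N$ apart and $\Omega$ has diameter less than $3$, so Lagrange's formula gives
\begin{equation}\label{eq:lagrange}
 \sup_\Omega|R|\le2m\sqrt\delta\,(3N)^{2m-1}
 \le N^2\cdot N^{-4m}\cdot N^{4m-2}=1.
\end{equation}
Since $g$ has period $2$, the holomorphic function $h=g+R$ satisfies
\begin{equation}\label{eq:h}
 \sup_\Omega|h|\le N,\qquad h(u_j)=h(u_j+2)=v_j\quad(1\le j\le m).
\end{equation}

Now let $P$ be given by Lemma~\ref{lem:siegel} for the points $(u_j,v_j)$. We claim that, for $k=0,1,\ldots,2d-1$,
\begin{equation}\label{eq:claim}
 P(u_j+2k,v_j)=0\qquad(1\le j\le m).
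\end{equation}
This holds for $k=0$. Assume it for some $k\le2d-2$, and consider
\[
 F(z)=P(z+2k,h(z)).
\]
On $\Omega$ we have $|z+2k|<4d\le N$ and $|h(z)|\le N$. As $P$ has at most $2m$ terms, each of total degree at most $3d-2$,
\[
 \sup_\Omega|F|\le2m\cdot N^{3d}\cdot N^{3d-2}\le N^{6d}.
\]
By \eqref{eq:h} and \eqref{eq:claim}, $F$ vanishes at $u_1,\ldots,u_m$. Lemma~\ref{lem:schwarz} and \eqref{eq:h} therefore give, for every $j$,
\[
 |P(u_j+2k+2,v_j)|=|F(u_j+2)|\le\theta^{d^2}N^{6d}<N^{-3d}.
\]
The left side belongs to $N^{-3d}\Z$, so it is zero. This completes the induction.

For each $j$, the polynomial $P(X,v_j)$ has degree less than $2d$ and has $2d$ distinct roots by \eqref{eq:claim}, so it is identically zero. Write $P=\sum_\ell p_\ell(Y)X^\ell$. Each $p_\ell$ has degree less than $d$ and vanishes at $v_1,\ldots,v_m$, which are $d^2\ge d$ distinct numbers by Lemma~\ref{lem:graph}(3). Hence $P=0$, a contradiction.
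\end{proof}

\subsection{From grid points to conjugates}
The last step is the same as in \cite{Cheng}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Extend each embedding $\sigma$ of $\Q(\zeta_N)^+$ to an automorphism $\zeta_N\mapsto\zeta_N^t$ of $\Q(\zeta_N)$. Then $\sigma(\alpha)=f(ta/N,tb/N)$, and different embeddings have different residues $t$ modulo $N$. Since $\gcd(a,b,N)=1$, there are integers $a',b'$ with $aa'+bb'\equiv1\pmod N$, so $t\equiv(ta)a'+(tb)b'$ is determined by the grid point $(ta/N,tb/N)$. The embeddings to be counted thus inject into the set bounded in Theorem~\ref{thm:grid}.
\end{proof}

\section{Limitations and further questions}\label{sec:limits}

\paragraph{What remains open.}
Theorem~\ref{thm:A} gives no lower bound at an exceptional embedding, so it does not settle the two separation conjectures stated in \cite{Cheng}. The companion result of that paper, which assumes a uniform $abc$ conjecture, is independent of the main theorem and is not treated here.

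\paragraph{The exponents and the scope of the method.}
The exponent $2$ arises because $d^2$ zeros must compensate for heights and denominators of size $N^{O(d)}$. The exponent $3$ comes from \eqref{eq:lagrange}, where each of the $O((\log N)^2)$ nodes costs a power of $N$. We do not know whether either is optimal. Beyond Lemma~\ref{lem:graph}, the proof uses only that $g$ is bounded and holomorphic on $\Omega$ and that $g(u+2)=g(u)$ on $I$. No differential equation or arithmetic property of the curve enters. General sums of five or more roots of unity lead to zero sets of higher dimension, which the argument as written does not cover.

\end{document}
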